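# Two-sided bounds on the boundary of the first order chiral transition in the $(m_\pi-m_K)$-plane of the linear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the first order region of the $SU_L(3)\times SU_R(3)$ linear sigma model (L$\sigma$M) from inside and outside by two curves. Their only parameter is the critical mass $m_c$ on the diagonal $m_\pi=m_K$. The transition is of first order if $m_\pi^2+2m_K^2<3m_c^2$, and its discontinuity vanishes if $2m_\pi+\sqrt{2m_K^2-m_\pi^2}>3m_c$. The bounds hold for every stable choice of the scalar sector. They are proved for the untruncated finite temperature lattice path integral in the limit of weak coupling. The end point of the boundary on the $m_\pi=0$ axis is obtained in closed form. It is tricritical only if the quartic couplings satisfy $f_1/f_2\ge-(5-\sqrt5)/10$. The results are compared with numerical studies at realistic couplings.

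## I. Introduction

The order of the thermal chiral transition depends on the quark masses. For three light flavors the axial anomaly generates a cubic invariant, which should produce a region of first order transitions around the chiral limit [1]. Its boundary is expected to reach the $m_\pi=0$ axis at a tricritical point [2]. Lattice QCD limits the critical pion mass for degenerate flavors to $m_c\lesssim50$ MeV [3]. Continuum extrapolations favor a second order transition [4,5], although a narrow first order region is not excluded [6].

In effective models the boundary has mostly been traced numerically, one parameter set at a time. Gavin, Gocksch and Pisarski [7] found the mean field critical point on the diagonal analytically, and further points were computed in Refs. [7,8]. Herpay, Patkós, Szép and Szépfalusy [9] mapped the plane with resummed one-loop thermodynamics. They obtained $m_c=40\pm20$ MeV and a critical pion mass below 65 MeV for $m_K\lesssim800$ MeV. Their boundary depended on assumptions about the scalar mesons, and they could not locate a tricritical point. A sequel placed it at 13–15 times the physical strange quark mass [10].

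Later work gave very different answers. The tricritical kaon mass is 23 MeV in a functional renormalization group (FRG) treatment of the quark-meson model [11]. It is 150–250 MeV in the on-shell renormalized version of that model [12]. The region also shrinks when the determinant coupling is reduced [13]. The general properties of its shape known to us are local: the slope $-2$ at the symmetric point of the quark mass plane, and tricritical scaling near the axis [14].

Here we prove global bounds on the shape. Let $m_l$ and $m_s$ be the light and strange quark masses, and $m_q^c$ their critical value on the diagonal. Then

$$
\begin{aligned}
2m_l+m_s&<3m_q^c &&\Longrightarrow\quad\text{first order},\\
2\sqrt{m_l}+\sqrt{m_s}&>3\sqrt{m_q^c} &&\Longrightarrow\quad\text{no discontinuity}.
\end{aligned}\tag{1}
$$

The unknown scalar sector and the strength of the anomaly enter only through $m_q^c$. The two curves touch on the diagonal and confine the boundary in the whole plane.

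The statements (1) are exact for the thermal mass potential of the L$\sigma$M at any coupling. For the full path integral we prove them at weak coupling. There the first line means true phase coexistence at all sufficiently small couplings, and the second means that any discontinuity tends to zero with the coupling.

Section II fixes the model and its parametrization. Section III relates the exact thermodynamics to the minima of a quartic potential. In Section IV we derive (1), solve the problem on the $m_\pi=0$ axis and compare with earlier results. Two Appendices contain the longer estimates.

## II. Parametrization of the model

We use the couplings of Ref. [9]. For a complex $3\times3$ matrix $M$ write $|M|^2=\mathrm{Tr}\,M^\dagger M$. The Euclidean Lagrangian is $\frac12|\partial_\mu M|^2+V(M)$, with

$$
V=-\tfrac12\mu_0^2|M|^2+f_1|M|^4+f_2\,\mathrm{Tr}(M^\dagger M)^2+g(\det M+\det M^\dagger)-\mathrm{Re\,Tr}(HM),\tag{2}
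$$

and $H=\mathrm{diag}(\epsilon_x/\sqrt2,\epsilon_x/\sqrt2,\epsilon_y)$. We assume

$$f_2>0,\qquad 3f_1+f_2>0,\qquad g<0,\qquad \epsilon_x,\epsilon_y\ge0.$$

The quark masses are proportional to the entries of $H$. All other couplings are independent of them.

The theory is regularized on a periodic $L^3\times N$ lattice with the nearest neighbor kinetic term. Both $L$ and $N$ are even, and the spacing is $a=1/(NT)$. We take $L\to\infty$ at fixed $N$. The free massless propagator at zero distance,

$$
G_N=\frac1N\sum_{p_4}\int\frac{d^3p}{(2\pi)^3}\frac1{\hat p^2},\qquad \hat p^2=\sum_\mu4\sin^2\frac{p_\mu}2,
$$

is finite. The renormalized mass parameter $\mu^2$ is defined by $\mu_0^2=\mu^2+16(5f_1+3f_2)G_\infty/a^2$.

Let $V_T(M)$ be the average of $V(M+\xi)$ over a Gaussian $\xi$ whose 18 real components are independent with variance $G_N/a^2$. The Laplacian in field space maps $|M|^4$, $\mathrm{Tr}(M^\dagger M)^2$ and $\det M$ to $80|M|^2$, $48|M|^2$ and $0$. Up to a constant, $V_T$ is therefore (2) with

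$$
-\mu_0^2\ \to\ -\mu^2+16(5f_1+3f_2)\gamma_NT^2,\qquad \gamma_N=N^2(G_N-G_\infty)>0.\tag{3}
$$

Since $\gamma_N\to1/12$ for large $N$, this is the familiar thermal mass [15]. The phase boundary will not depend on $N$.

We measure $M$ in units of $|g|/2f_2$, the squared mass (3) in units of $g^2/f_2$, and $H$ in units of $|g|^3/2f_2^2$. The squared mass is then called $r(T)$ and the source $\mathrm{diag}(h_l,h_l,h_s)$. For $M=\mathrm{diag}(x,x,s)$, $V_T$ is proportional to

$$
U=\frac r2\rho+\frac\alpha4\rho^2+\frac{2x^4+s^4}4-x^2s-2h_lx-h_ss,\qquad \rho=2x^2+s^2,\tag{4}
$$

where $\alpha=f_1/f_2$. We also put

$$
w=1+3\alpha>0,\qquad h_c=\frac1{27w^2}.\tag{5}
$$

The field $h_c$ is the mean field critical value on the diagonal [7].

We require spontaneous symmetry breaking in the chiral limit at $T=0$, which means $r(0)<2/(9w)$. Write the corresponding minimum as $M=(f/\sqrt2)\mathbf 1$. As coordinates in the mass plane we use the lowest order Gell-Mann–Oakes–Renner masses, $m_\pi^2=\epsilon_x/f$ and $2m_K^2-m_\pi^2=\sqrt2\,\epsilon_y/f$. Then

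$$
\frac{h_l}{h_c}=\frac{m_\pi^2}{m_c^2},\qquad
\frac{h_s}{h_c}=\frac{2m_K^2-m_\pi^2}{m_c^2},\qquad
m_c=\frac{2m_{\eta'}^3}{9(3m_\sigma^2+m_{\eta'}^2)}.\tag{6}
$$

Here $m_{\eta'}$ and $m_\sigma$ are the tree-level masses in the chiral limit, given by $m_{\eta'}^2=3\sqrt2|g|f$ and $3m_\sigma^2+m_{\eta'}^2=12(3f_1+f_2)f^2$.

The *weak coupling limit* is defined by multiplying $\mu^2,f_1,f_2,g,\epsilon_x,\epsilon_y$ by a common factor $\lambda$ and letting $\lambda\to0$ after $L\to\infty$. The quantities $f$, $\alpha$, $r(T)$, $m_\pi/m_c$ and $m_K/m_c$ do not depend on $\lambda$.

## III. Thermodynamics without truncation

The infinite volume free energy density $\mathcal F$ exists [16]. It is concave in the couplings of the lattice action, and hence continuous. Its two one-sided derivatives define

$$
\rho_\pm(T,\lambda)=-2\,\frac{\partial^\pm\mathcal F}{\partial\mu^2}-\frac{18G_N}{a^2},\qquad \rho_-\le\rho_+ .\tag{7}
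$$

These are the extreme equilibrium values of $\langle|M|^2\rangle$, with the free fluctuations subtracted. A first order transition is a temperature at which $\rho_-<\rho_+$.

Let $\mathcal R(T)$ be the set of values of $|M|^2$ at the absolute minima of $V_T$. Appendix A proves the following.

**(S)** *If $\lambda_k\to0$ and $T_k\to T>0$, then the sequences $\rho_\pm(T_k,\lambda_k)$ are bounded, and all their accumulation points lie in $\mathcal R(T)$.*

Two consequences decide the order of the transition.

**(a)** Suppose that $\mathcal R(T)$ is a single point for every $T$. Then, as $\lambda\to0$, both $\rho_+$ and $\rho_-$ converge to the same continuous function, uniformly on compact intervals of positive temperatures. This follows directly from (S), and it is what we mean by *no discontinuity*.

**(b)** Suppose that a number $\rho_*$ belongs to no $\mathcal R(T)$, that $\mathcal R(T_1)$ lies above it, and that $\mathcal R(T_2)$ lies below it, with $0<T_1<T_2$. Then there is a first order transition for every sufficiently small $\lambda>0$.

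To see (b), note that the union of the sets $\mathcal R(T)$ over $[T_1,T_2]$ is compact, so it misses an interval $|\rho-\rho_*|<2\delta$. By (S), for small $\lambda$ the functions $\rho_\pm$ avoid $|\rho-\rho_*|<\delta$. They lie above this gap at $T_1$ and below it at $T_2$.

Let $T_c$ be the supremum of the temperatures in $[T_1,T_2]$ with $\rho_+>\rho_*$. As monotone limits of continuous difference quotients, $\rho_+$ is upper and $\rho_-$ is lower semicontinuous. Hence

$$\rho_+(T_c)\ge\rho_*+\delta,\qquad \rho_-(T_c)\le\rho_*-\delta .$$

Two phases coexist at $T_c$, and the jump stays finite as $\lambda\to0$. The strategy of combining an infrared bound with a forbidden interval of the order parameter is due to Biskup and Chayes [17].

## IV. The phase diagram in the $(m_\pi-m_K)$-plane

### A. The absolute minima

Let $\phi_i\ge0$ be the singular values of $M$. We have $\mathrm{Re}\det M\le\phi_1\phi_2\phi_3$. Von Neumann's trace inequality gives $\mathrm{Re\,Tr}(HM)\le\sum_ih_i\phi_i$ when the $\phi_i$ are ordered like the $h_i$. Diagonal matrices attain both bounds, so it suffices to minimize over $M=\mathrm{diag}(\phi_i)$.

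Fix $\rho=\sum u_i$, where $u_i=\phi_i^2$. The function to be minimized is then

$$\tfrac14\sum u_i^2-\sqrt{u_1u_2u_3}-\sum h_i\sqrt{u_i}.$$

Along a direction $du_i=u_it_i$, the middle term has second derivative

$$\tfrac14\phi_1\phi_2\phi_3\Big[2\sum t_i^2-\Big(\sum t_i\Big)^2\Big].$$

The constraint $\sum du_i=0$ allows at most two $t_i$ of the same sign, so the bracket is nonnegative. The first term is strictly convex and the last is convex. There is therefore exactly one minimum for each $\rho$, and it depends continuously on $\rho$.

By uniqueness this minimum has the form $(x,x,s)$, with $x=s$ if $h_l=h_s$. In particular, flavor breaking solutions on the diagonal, like those met in Ref. [9], are never absolute minima of $V_T$.

The equations of state are

$$
h_l=x(R+x^2-s),\qquad h_s=s(R+s^2)-x^2,\qquad R=r+\alpha\rho,\tag{8}
$$

and the second derivatives are

$$
U_{xx}=2[R-s+(3+4\alpha)x^2],\quad U_{xs}=-2x(1-2\alpha s),\quad U_{ss}=R+(3+2\alpha)s^2.\tag{9}
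$$

We next show that the condensate is large at low temperature. With $\phi=(2x+s)/3$, every absolute minimum satisfies

$$
\rho\ge3\phi^2>\frac4{3w^2}\qquad\text{if}\quad r<\frac2{9w}.\tag{10}
$$

For zero sources the minimum is at $x=s=\phi_0=(1+\sqrt{1-4wr})/2w>2/(3w)$. With sources, $b=\max(x,s)$ is at least $\phi_0$, since otherwise $(\phi_0,\phi_0)$ would have lower energy.

Equation (8) gives $R+\min(x,s)^2\ge b$ when $x>0$. For $x=0$ the same inequality follows from $U_{xx}\ge0$. Thus

$$b\le r+w\rho/3\le r+wb\phi .$$

Since $r<b/3$, we obtain $w\phi>2/3$, which is (10).

At high temperature the minimum tends to zero. So (b) applies whenever some $\rho_*\in(0,1/w^2]$ is not attained by an absolute minimum for any $r$.

### B. The inner bound

Let $2h_l+h_s<3h_c$. Along the curve of constrained minima, $\phi$ varies continuously from $0$ to $\infty$. Choose a point with $\phi=1/(3w)$. Its value of $\rho$ satisfies $\rho_*\le9\phi^2=1/w^2$.

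Suppose this point is an absolute minimum for some $r$. Eliminating $R$ from (9) by means of (8) gives the identity

$$
\phi\,(U_{xx}+2U_{xs}+U_{ss})=2h_l+h_s-3(\phi^2-2w\phi^3)-\frac{(s-x)^2(3+2s-2x)}9.\tag{11}
$$

At the chosen point $3(\phi^2-2w\phi^3)=\phi^2=3h_c$.

The last fraction in (11) is nonnegative. This is clear for $s\ge x$. For $x>s$, Eq. (8) gives $R+s^2>0$ and

$$h_l-h_s=(x-s)(R+s^2+x^2+xs+x).$$

It follows that $x-s\le h_l/x^2\le h_l/\phi^2<1/2$.

The right side of (11) is therefore negative, which is impossible at a minimum. The value $\rho_*$ is never attained, and (b) gives

$$
\boxed{\ m_\pi^2+2m_K^2<3m_c^2\quad\Longrightarrow\quad\text{first order.}\ }\tag{12}
$$

### C. The outer bound

Let $h_l>0$; the axis is treated in the next subsection. The square roots in the potential have infinite slope at zero, so the constrained minimum has $x,s>0$. By the implicit function theorem it is smooth in $\rho$.

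Let $W(\rho)$ be the value of $U-r\rho/2$ at this minimum, which solves (8) with $r=-2W'(\rho)$. If $W''>0$ everywhere, the absolute minimum is unique for every $r$, and (a) applies.

Now $W''$ is the smallest value of the Hessian form in the variables $(x^2,s^2)$ over directions with $d\rho=1$. At a solution of (8) this Hessian is congruent to (9). Moreover $U_{xx}=2h_l/x+4(1+2\alpha)x^2>0$. Thus $W''\le0$ requires a solution of (8) with

$$
U_{xx}U_{ss}\le U_{xs}^2.\tag{13}
$$

This condition becomes simple in the variables

$$
q=\frac{h_ls}{x^3},\quad E=1-\frac{x^2}{s^2},\quad \tau=ws,\quad \zeta=E(s-q),\quad \Gamma=1+s+\frac q2.
$$

The equations of state read $R=s(1+q-s+\zeta)$ and

$$
\frac{h_l}{s^2}=q(1-E)^{3/2},\qquad \frac{h_s}{s^2}=y:=q+E+\zeta\ge0.\tag{14}
$$

With $j=1-q-2\tau$, the second derivatives are

$$
U_{xx}=\frac{4x^2}{3s}(\Gamma-j),\qquad U_{ss}=\frac s3(4\Gamma-j+3\zeta),\qquad U_{xs}=-\frac{2x}3(2\Gamma+j).
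$$

The terms $\Gamma^2$ and $j^2$ cancel in (13), leaving

$$
(1-q-2\tau)(3\Gamma+\zeta)\ge\zeta\,\Gamma.\tag{15}
$$

The coupling ratio $\alpha$ no longer appears. Appendix B shows that (14) and (15) imply

$$
w\big(2\sqrt{h_l}+\sqrt{h_s}\big)=\tau\big[2\sqrt q\,(1-E)^{3/4}+\sqrt y\,\big]\le\frac1{\sqrt3}=3w\sqrt{h_c}.\tag{16}
$$

If (16) is violated, no solution satisfies (13). Using (6), we conclude that

$$
\boxed{\ 2m_\pi+\sqrt{2m_K^2-m_\pi^2}>3m_c\quad\Longrightarrow\quad\text{no discontinuity.}\ }\tag{17}
$$

On the diagonal (12) and (17) meet, so $m_c$ is the exact limiting critical mass. Along the whole boundary the critical pion mass is at most $3m_c/2$, and it is at most $m_c$ when $m_K\ge m_\pi$. The critical kaon mass is at most $3m_c/\sqrt2$.

### D. The end point on the $m_\pi=0$ axis

For $h_l=0$ and $h_s>0$, the solutions of (8) with $U_{xx}\ge0$ form one continuous curve, labelled by $s$:

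$$
\begin{aligned}
s^2(1+s)\le h_s:&\quad x=0, & r&=\frac{h_s}s-(1+\alpha)s^2,\\
s^2(1+s)>h_s:&\quad x^2=s^2-\frac{h_s}{1+s}, & r&=s-ws^2+\frac{(1+2\alpha)h_s}{1+s}.
\end{aligned}\tag{18}
$$

Along this curve $\rho$ increases with $s$. On the first branch $r$ decreases. On the second branch $dr/ds>0$ precisely when

$$
h_s<k(s):=\frac{(1+s)^2(1-2ws)}{1+2\alpha}.\tag{19}
$$

If (19) holds nowhere on that branch, then $r(s)$ is strictly decreasing. There is one candidate minimum for each $r$, and (a) applies. Condition (19) is the strict form of (15) at $q=0$, a case included in Appendix B. Hence (17) holds on the axis too.

Otherwise $r$ increases on an interval, where $s<1/(2w)$ and so $\rho<1/w^2$. The value of $\rho$ at an absolute minimum cannot increase with $r$, so at most one point of this interval is ever an absolute minimum. Then (b) applies.

The first order part of the axis is therefore

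$$h_s<h_{\rm end}=\max_{s>0}\min\{s^2(1+s),\,k(s)\}.$$

The two functions cross once, at the positive root of $(3+8\alpha)s^2+(1+6\alpha)s=1$:

$$s_t=\frac2{1+6\alpha+\sqrt{13+44\alpha+36\alpha^2}}.$$

The derivative $k'$ has the sign of $-(\alpha+ws)$, so $k$ peaks at $s_*=-\alpha/w$. Inserting $s_*$ into the quadratic shows that $s_*>s_t$ exactly when $(1+2\alpha)(1+5\alpha+5\alpha^2)<0$. In the stable range this means

$$\alpha<\alpha_*=-\frac{5-\sqrt5}{10}\approx-0.276 .$$

We obtain

$$
\frac{2m_K^2(\text{end})}{m_c^2}=\frac{h_{\rm end}}{h_c}=
\begin{cases}
27w^2s_t^2(1+s_t), & \alpha\ge\alpha_*,\\[2pt]
27(1+2\alpha)^2, & -\tfrac13<\alpha<\alpha_*.
\end{cases}\tag{20}
$$

In the first case the jump closes at $x=0$, where $SU(2)\times SU(2)$ is restored. This is a tricritical point, produced by the known reduction of the light quartic coupling through the strange condensate [18]. In the second case the jump closes at $x>0$. The boundary then ends at an ordinary critical point of $V_T$, inside the phase with broken $SU(2)\times SU(2)$.

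The ratio (20) takes the following values.

| $\alpha=f_1/f_2$ | $\to-1/3$ | $\alpha_*$ | $0$ | $\to\infty$ |
|---|---|---|---|---|
| $h_{\rm end}/h_c$ | $3$ | $27/5$ | $(11+\sqrt{13})/2$ | $27/4$ |
| $m_K(\text{end})/m_c$ | 1.22 | 1.64 | 1.91 | 1.84 |

These values show how far (1) could be improved. Both lines of (1) compare $m_q^c$ with a power mean $[(2m_l^\nu+m_s^\nu)/3]^{1/\nu}$, whose level curve meets the axis at $m_s=3^{1/\nu}m_q^c$. The limit $\alpha\to-1/3$ shows that $\nu=1$ is optimal in the inner bound. The value at $\alpha=0$ shows that $\nu=1/2$ in the outer bound cannot be raised above $0.553$.

### E. Comparison with earlier results

A direct check is provided by the numerical mean field point of Ref. [7], on the ray $m_s/m_l=32$. There (1) confines the critical value of $(2m_l+m_s)/3m_q^c$ to the interval $[1,1.74]$. The fields quoted in that paper give $1.45$.

On the axis, (12) and (17) require $1.22\le m_K(\text{end})/m_c\le2.13$. The following published calculations use realistic couplings, and all but the first include quarks. Our proof does not cover them, so the comparison is empirical.

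| Calculation | $m_c$ (MeV) | $m_K(\text{end})$ (MeV) | Ratio |
|---|---|---|---|
| Saddle point L$\sigma$M (Schmidt, as quoted in [9]) | 47 | 70 | 1.49 |
| FRG quark-meson model [11] | 17 | 23 | 1.35 |
| Renormalized quark-meson model, $m_\sigma=400$ MeV [12] | 134.5 | 249 | 1.85 |
| Same, $m_\sigma=600$ MeV | 117.3 | 218 | 1.86 |
| Same, $m_\sigma=800$ MeV | 82.1 | 148 | 1.81 |

The critical mass varies by a factor of eight, yet all five ratios lie within the bounds.

The resummed one-loop boundaries of Refs. [9,10] correspond instead to ratios above ten. Coarse lattices also suggest an elongated region [14]. By (17), no choice of the scalar sector produces such a shape in the weak coupling limit. In Refs. [9,10] it must come from the size of the couplings, from their assumed mass dependence, or from the resummation.

## V. Conclusions

We have confined the boundary of the first order region of the three-flavor L$\sigma$M between the curves (12) and (17), and determined its end point (20). The uncertainty of the scalar sector affects the scale $m_c$, but it cannot move the boundary out of this band. A determination of $m_c$ for degenerate flavors thus constrains the entire plane. The proof uses no resummation, so imaginary masses and violations of Goldstone's theorem do not arise.

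The result has three limitations. First, the fluctuations are controlled only for small $\lambda$, while phenomenological fits have large quartic couplings. Second, outside the curve (17) we prove that the discontinuity vanishes as $\lambda\to0$, which does not exclude a weaker fluctuation induced jump at finite $\lambda$. Third, we do not decide whether $m_c$ is nonzero in QCD. If it is, and if the bounds persist at realistic couplings, the lattice limit $m_c\lesssim50$ MeV would confine the whole first order region to $m_\pi\lesssim75$ MeV and $m_K\lesssim106$ MeV.

## Appendix A: Control of the fluctuations

We prove (S). In lattice units the action is

$$S=\tfrac12\sum_{\langle nn'\rangle}|M_n-M_{n'}|^2+\lambda\sum_n\hat V(M_n),$$

where $\hat V=V/\lambda$ is independent of $\lambda$. Let $\Omega=L^3N$, and split $M_n=\bar M+\xi_n$ with $\sum_n\xi_n=0$. All estimates below are locally uniform in $T$ and in the coefficients of $\hat V$.

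We use the Gaussian domination theorem of Fröhlich, Simon and Spencer [19]. On an even periodic lattice with this kinetic term and any stable on-site potential, it states that

$$
\Big\langle\exp\sum_nJ_n\cdot M_n\Big\rangle\le\exp\Big[\tfrac12J\cdot(-\Delta)^{-1}J\Big]\qquad\text{if}\quad\sum_nJ_n=0.\tag{A1}
$$

Hence each $L^p$ norm of $\sum_n J_n\cdot M_n$ is at most $c_p[J\cdot(-\Delta)^{-1}J]^{1/2}$. Since $G_N<\infty$, all moments of $\xi_n$ are bounded uniformly in $L$ and $\lambda$.

**1. Moments of the zero mode.** Integration by parts in $\bar M$, together with translation invariance, gives

$$(18+2k)\langle|\bar M|^{2k}\rangle=\lambda\Omega\,\big\langle|\bar M|^{2k}\,\bar M\cdot\partial\hat V(M_n)\big\rangle .$$

The quartic part of $\hat V$ is positive definite, so

$$\bar M\cdot\partial\hat V(\bar M+\xi)\ge c|\bar M|^4-c'(1+|\xi|^4)$$

with $c>0$. For $\lambda\Omega\ge1$ this yields $\langle|\bar M|^{2k+4}\rangle\le c_k\langle|\bar M|^{2k}(1+|\xi_n|^4)\rangle$. Hölder's inequality then bounds all moments of $\bar M$ uniformly. In particular $\rho_\pm$ are bounded.

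**2. The local fluctuations become Gaussian.** We combine integration by parts with (A1), in the spirit of Ref. [20]. Let $C=(-\Delta+\kappa)^{-1}$, restricted to functions of zero mean. A shift of the real field component $b$ along $C(n,\cdot)$ leaves $\bar M$ unchanged. For a polynomial $Q(\xi_n)$ and a measurable $F(\bar M)$ of polynomial growth, we therefore have

$$
\langle FQ\,\xi_n^b\rangle-C(n,n)\langle F\,\partial_bQ\rangle
=\Big\langle FQ\Big[\kappa(C\xi^b)_n-\lambda\sum_{n'}C(n,n')\,\partial_b\hat V(M_{n'})\Big]\Big\rangle.\tag{A2}
$$

Take $\kappa=\sqrt\lambda$ and let $L\to\infty$. By (A1), the squared $L^p$ norms of the first term in the bracket are bounded by a multiple of

$$\frac1N\sum_{p_4}\int\frac{d^3p}{(2\pi)^3}\frac{\kappa^2}{\hat p^2(\hat p^2+\kappa)^2}.$$

This tends to zero with $\lambda$ by dominated convergence. Since $\sum_{n'}|C(n,n')|\le2/\kappa$, the second term has norm $O(\sqrt\lambda)$ by step 1. Also $C(n,n)\to G_N$.

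In the limit, (A2) is thus Wick's recursion. Induction on the degree of $Q$ gives

$$
\langle F(\bar M)Q(\xi_n)\rangle=\langle F(\bar M)\rangle\,\mathbb E\,Q+o(1),\tag{A3}
$$

where $\mathbb E$ is the Gaussian average with variance $G_N$. The error is uniform over all $F$ obeying a common polynomial bound.

**3. The zero mode concentrates on the minima.** Put $\hat V_T(M)=\mathbb E\,\hat V(M+\xi)$, and let $Z_0$ be the free integral over $\xi$. Restrict $\bar M$ to a ball of radius $1/\Omega$ around a minimum of $\hat V_T$. Jensen's inequality in the free measure gives

$$\ln Z\ge\ln Z_0-\lambda\Omega\min\hat V_T-o(\Omega).$$

For the opposite direction, let $S'$ be the kinetic term plus $|\bar M|^2$, with partition function $Z'$. From $Z'/Z=\langle e^{S-S'}\rangle\ge e^{\langle S-S'\rangle}$ we get

$$\ln Z\le\ln Z_0-\lambda\Omega\langle\hat V(M_n)\rangle+O(\ln\Omega).$$

Hence $\limsup_{L}\langle\hat V(M_n)\rangle\le\min\hat V_T$. By (A3),

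$$
\langle\hat V_T(\bar M)\rangle\le\min\hat V_T+o(1).\tag{A4}
$$

The distance from $\bar M$ to the set of absolute minima therefore tends to zero in probability.

**4. The derivatives of the free energy.** By concavity, each of $\rho_\pm$ is a limit of derivatives at neighboring values of $\mu^2$ where $\mathcal F$ is differentiable. Our estimates are locally uniform, so it suffices to treat such a value, with $\rho_+=\rho_-=\rho$.

By the exponential Chebyshev inequality, differentiability implies that $\Omega^{-1}\sum_n|M_n|^2$ converges in probability to $\rho+18G_N$ as $L\to\infty$. By step 1 it also converges in the mean. With $F=\mathrm{sign}(\rho-|\bar M|^2)$,

$$
\big\langle\big|\rho-|\bar M|^2\big|\big\rangle=\Big\langle F\Big(\rho+18G_N-\frac1\Omega\sum_n|M_n|^2\Big)\Big\rangle+\big\langle F\,(|\xi_n|^2-18G_N)\big\rangle .
$$

The first term vanishes as $L\to\infty$. The second then vanishes as $\lambda\to0$, by (A3). So $|\bar M|^2$ concentrates at $\rho$, and by (A4) it also concentrates on $\mathcal R(T)$. This proves (S).

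## Appendix B: Proof of the inequality (16)

We assume (15), with $s,\tau>0$, $q,y\ge0$ and $E<1$. Denote the left side of (16) by $Y$.

First, $\zeta\ge-q$. For $E\ge0$ this follows from the definition of $\zeta$, and for $E<0$ from $y\ge0$. Hence $3\Gamma+\zeta\ge3+3s+q/2$, and (15) can be written as

$$
2\tau+q+\frac{\zeta\Gamma}{3\Gamma+\zeta}=2\tau+q+\frac\zeta3-X\le1,\qquad X=\frac{\zeta^2}{3(3\Gamma+\zeta)}.\tag{B1}
$$

The fraction $\zeta\Gamma/(3\Gamma+\zeta)$ is nondecreasing in both $\zeta$ and $\Gamma$, so it is at least $-q(2+q)/(6+q)$. Then (B1) gives $q<2$.

In the first two cases below we derive an inequality $2\tau+Aq+By\le D$ with $A,B>0$. The Cauchy–Schwarz and arithmetic–geometric mean inequalities then give

$$
Y^2\le\Big[\frac{4(1-E)^{3/2}}A+\frac1B\Big]\tau^2(Aq+By)\le\Big[\frac{4(1-E)^{3/2}}A+\frac1B\Big]\frac{D^3}{27}.
$$

Since $\sqrt{1-E}\le1-E/2$, the bound $Y^2\le1/3$ follows once we check

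$$
\Big[\frac{2(1-E)(2-E)}A+\frac1B\Big]D^3\le9.\tag{B2}
$$

**Case 1: $s\ge q$.** Here $3\Gamma+\zeta\ge3(s-q)$, so $X\le E\zeta/9$. Substituting $\zeta=y-q-E$ in (B1) gives

$$A=\frac{6+E}9,\qquad B=\frac{3-E}9,\qquad D=1+\frac E3-\frac{E^2}9.$$

If $E<0$, then $y\ge0$ implies $|E|\le q<2$. Thus $A>0$ and $A|E|\le Aq<D$, which gives $E>-1$.

Put $v=E/3$, so that $|v|<1/3$, and let $P=2-7v+12v^2-6v^3$, which is positive in this range. Condition (B2) says that the following expression is nonnegative:

$$
2-v-v^2-P\,(1+v-v^2)^3=v^2\big[2(1-3v)(4-3v)+v(5-3v^2+v^3)P\big].
$$

For $v\ge0$ both terms in the bracket are nonnegative. For $v=-t<0$, the first is at least $8+30t$, while the modulus of the second is at most

$$10t+35t^2+60t^3+30t^4<10t+7.$$

So (B2) holds.

**Case 2: $s<q$ and $E\ge-3/2$.** Now $|\zeta|\le|E|q$. Using $q<2$, we find $X\le E^2q^2/(9+3q/2)\le E^2q/6$. This gives

$$A=\frac{4-E^2}6,\qquad B=\frac13,\qquad D=1+\frac E3.$$

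Condition (B2) becomes

$$2+E-(2-E)\Big(1+\frac E3\Big)^3=\frac{E^2(9+7E+E^2)}{27}\ge0,$$

which holds for $E\ge-3/2$.

**Case 3: $s<q$ and $E<-3/2$.** Here $\zeta>0$, so $q<1$ by (B1). From $0\le y=q-|E|(1+s-q)$ we obtain

$$y\le q,\qquad 1-E\le\frac1{1-q},\qquad q>\frac35.$$

Also $\zeta\ge|E|-q>1/2$ and $\Gamma>1$, so $\zeta\Gamma/(3\Gamma+\zeta)>1/7$. Equation (B1) gives $2\tau<1-q-\frac17<\frac9{14}(1-q)$. Therefore

$$
Y<\frac9{28}\Big[2\sqrt q\,(1-q)^{1/4}+\sqrt q\,(1-q)\Big]<\frac9{28}(1.25+0.39)<\frac1{\sqrt3}.
$$

The two terms were bounded by their maxima, at $q=2/3$ and $q=1/3$ respectively. This completes the proof of (16).
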